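\documentclass[english,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sq}{\mathrel{\square}}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exintro}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Piecewise Lipschitz continuity over the $p$-adics]{A short proof of piecewise Lipschitz continuity in $p$-adic semi-algebraic and subanalytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Halupczok showed that a locally $\varepsilon$-Lipschitz $p$-adic semi-algebraic or subanalytic function is piecewise $\varepsilon$-Lipschitz, uniformly in families. We give a short proof from the classical decomposition of sets into cells and the existence of definable sections. A volume estimate shows that each point witnesses a large jump of the function at only boundedly many scales, and a finite record of these jumps determines the pieces. Subtracting linear forms then gives the sharp constant. No Jacobian property, preparation of functions, or induction on the dimension is needed.
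\end{abstract}

\maketitle

\section*{Introduction}

A $p$-adic domain falls apart into disjoint open pieces, and a local Lipschitz bound by itself says nothing about how the values of a function on different pieces compare. For semi-algebraic and subanalytic functions, however, finitely many cuts make the local bound global. Over the reals, Kurdyka \cite{Kurdyka} proved such a statement at the cost of a larger Lipschitz constant, and Cluckers, Comte and Loeser \cite{CCL} proved its $p$-adic analogue. Cluckers and Halupczok \cite{CH} then found that over the $p$-adics there is no cost at all:

\begin{thmintro}\label{thm1}
Let $X\subset\QQ_p^m$ and let $f\colon X\to\QQ_p$ be semi-algebraic (resp.~subanalytic) and locally $\varepsilon$-Lipschitz. Then $X$ is a finite disjoint union of semi-algebraic (resp.~subanalytic) sets on each of which $f$ is $\varepsilon$-Lipschitz.
\end{thmintro}

We give a new proof of this result in its full form, for families and over any finite extension of $\QQ_p$; see Theorem~\ref{main}.

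The earlier proofs known to us have three layers. The first is the Jacobian property \cite{CLip}, which controls a function of one variable on every maximal ball of a cell. The second is a compatible choice of centers in the domain and in the range, used to compare different balls. To reach the sharp constant, \cite{CH} refines this to a simultaneous approximation of the function and its derivative by fractional monomials. The third is an induction on $m$, run jointly with the construction of cells with Lipschitz centers. This induction was amended and streamlined in \cite[Section 2.1]{CCLYG} and \cite[Section 2.3]{CFL}, where a form of the Jacobian property is taken as an axiom. For the extension to Hensel minimal fields, see \cite{CHR}.

Our proof uses none of these layers. It treats all $m$ at once, in three steps, which we describe for $\varepsilon=1$.
\begin{enumerate}
\item The values of $f$ on a ball of radius $r$ form a set of measure $O(r)$.
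\item It follows that, seen from a point $x$, the function has large jumps at boundedly many scales. We label $x$ by a finite picture of the nearby values of $f$ at each of these scales. On the points with a given label, $f$ is $C$-Lipschitz for some $C$.
\item We apply this to $(f(x)-\lambda\cdot x)/\nu$, on the set where it is locally $1$-Lipschitz, with $\lambda$ and $\nu$ as parameters. As $C$ is uniform, we can afterwards fix $\nu$ with $C|\nu|\le 1$. Finitely many $\lambda$ then account for all of $X$, and the ultrametric inequality gives the constant $1$.
\end{enumerate}
The first two steps reprove the main theorem of \cite{CCL}. The third shows that the theorem of \cite{CH} follows quickly from the statement of that theorem. We use Haar measure and the finiteness of the residue field, so we do not recover the results of \cite{CCLYG,CFL,CHR} for more general fields. The preparation theorem of \cite{CH} is bypassed and is not reproved.

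Each step has a precedent in real geometry. Measuring an image along a definable section is a device from quantitative Sard theory, see Yomdin \cite{Yomdin}. Labelling a point by a word with one entry for each bad scale is modelled on the coding argument of Jones \cite{Jones}. Cutting a set according to the approximate value of a differential appears in Kurdyka and Raby \cite{KR} and, $p$-adically, in \cite[Section 1.5]{CCLmetric}. We have not seen these ideas used to prove Theorem~\ref{thm1}.

The following example shows what the labels record.

\begin{exintro}
For $x\in\QQ_p^\times$, let $f(x)\in\{0,\dots,p-1\}$ be the remainder of $\ord x$ modulo $p$. This function is locally constant, but it is not Lipschitz. When $x'$ runs over a small punctured ball around $0$ containing $x$, the differences $f(x')-f(x)$ form the set $\{0,\dots,p-1\}-f(x)$. Modulo $p$ this set carries no information. Modulo $p^2$ it is too small to be invariant under translation by a unit, and so it determines $f(x)$.
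\end{exintro}

\section{Some notation and definitions}

Fix a finite extension $K$ of $\QQ_p$, with valuation ring $\cO$, uniformizer $\pi$, valuation $\ord\colon K^\times\to\ZZ$, and residue field of cardinality $q$. Put $|t|=q^{-\ord t}$ and $|0|=0$. On $K^m$, where $m\geq1$, we use the norm $|x|=\max_i|x_i|$ and write $\lambda\cdot x=\sum_i\lambda_ix_i$. The Haar measure on $K$ is denoted by $\vol$ and normalized so that $\vol(b\cO)=|b|$. \emph{Analytic} means locally given by convergent power series.

For $X\subset K^m\times Y$, a function $f$ on $X$ and $y\in Y$, we write $X_y=\{x\mid (x,y)\in X\}$ and $f_y(x)=f(x,y)$.

\begin{defn}[Lipschitz functions]
Let $M\subset K^m$ and $C>0$. A function $h\colon M\to K$ is \emph{$C$-Lipschitz} if $|h(x)-h(x')|\le C|x-x'|$ for all $x,x'\in M$. It is \emph{$C$-Lipschitz near $x$} if its restriction to some neighbourhood of $x$ in $M$ is $C$-Lipschitz, and \emph{locally $C$-Lipschitz} if this holds for every $x\in M$.
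\end{defn}

All three properties pass to restrictions of $h$.

\section{Definable sets over $p$-adic fields}

Throughout, \emph{definable} has one of two fixed meanings. It means either semi-algebraic, that is, first order definable in the field $K$, or subanalytic, that is, first order definable after adding the functions on the sets $\cO^d$ given by power series converging on $\cO^d$. Parameters from $K$ are allowed. Let $P_n$ be the group of $n$th powers in $K^\times$; it is open and of finite index.

\begin{defn}[Cells]\label{def:cell}
The point $K^0$ is a cell. A cell in $K^{d+1}$ is a set
\[
\{(z,t)\in D\times K\mid |\alpha(z)|\sq_1|t-c(z)|\sq_2|\beta(z)|,\ \ t-c(z)\in\rho P_n\}
\]
which projects onto a cell $D\subset K^d$. Here $\rho\in K$ and $n\geq1$, each $\sq_i$ is $<$ or no condition, and the functions $\alpha,\beta\colon D\to K^\times$ and the \emph{center} $c\colon D\to K$ are definable and analytic.
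\end{defn}

Such a cell is the graph of $c$ if $\rho=0$, and is open in $D\times K$ otherwise. So cells are analytic submanifolds, and a cell in $K$ is a point or an open set. A nonempty fiber of a cell over its first few coordinates is again a cell.

The next two classical theorems are all that we import about definable sets. For the first, see \cite{Denef,SvdD} in the semi-algebraic case and \cite[Section 2]{Ccell} in the subanalytic case. Both cases are stated, with the above cells, in \cite[Section 1.4]{CCLmetric}. For the second, see \cite{vdD} and \cite[(3.6)]{DvdD}.

\begin{thm}[Cell decomposition]\label{cells}
Every definable subset of $K^d$ is a finite disjoint union of cells.
\end{thm}

\begin{thm}[Definable sections]\label{sections}
Every definable surjection has a definable right inverse.
\end{thm}

\begin{cor}\label{analytic}
Let $f\colon X\subset K^m\times Y\to K^r$ be definable. Then $X$ has a finite partition into definable sets $A$ such that every nonempty $A_y$ is a cell on which $f_y$ is analytic.
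\end{cor}

\begin{proof}
Decompose the graph of $f$ into cells, with the coordinates in the order $y$, $x$, $f(x,y)$. A cell contained in the graph has $\rho=0$ at each of its last $r$ steps, so it is the graph of an analytic map on a cell. Now take fibers over $y$.
\end{proof}

\section{The main results}

The following is Theorem 3.5 of \cite{CH}. Theorem~\ref{thm1} is the case where $K=\QQ_p$ and $Y$ is a point.

\begin{thm}[Piecewise Lipschitz continuity]\label{main}
Let $\varepsilon>0$ and let $f\colon X\subset K^m\times Y\to K$ be definable, with every $f_y$ locally $\varepsilon$-Lipschitz. Then $X$ has a finite partition into definable sets $A$ such that $f_y$ is $\varepsilon$-Lipschitz on $A_y$ for all $A$ and all $y\in Y$.
\end{thm}

We first prove the version with an unspecified constant, which is Theorem 2.3 of \cite{CCL}.

\begin{prop}\label{someC}
Let $f\colon X\subset K^m\times Y\to K$ be definable, with every $f_y$ locally $1$-Lipschitz. Then there are $C>0$ and a finite partition of $X$ into definable sets $A$ such that $f_y$ is $C$-Lipschitz on $A_y$ for all $A$ and all $y\in Y$.
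\end{prop}

\section{Proofs of the main results}

We begin with three ways in which a definable subset of the line cannot be thinly spread.

\begin{lem}\label{line}
Let $S\subset K\times Z$ be definable. For every sufficiently large integer $L\geq 1$, the following hold for all $z\in Z$.
\begin{itemize}
\item[(a)] If $S_z$ has empty interior, then it has at most $L$ elements.
\item[(b)] If $b\in K^\times$ and $\vol(S_z)\le|\pi^Lb|$, then $S_z$ meets at most $L$ cosets of $b\cO$.
\item[(c)] For all but at most $L$ integers $k$, the set $\{t\in S_z\mid\ord t=k\}$ is empty or has measure at least $|\pi^{k+L}|$.
\end{itemize}
\end{lem}

\begin{proof}
Decompose $S$ into cells, with the $K$-coordinate last. Take $L$ at least the number of cells and such that $1+\pi^L\cO\subset P_n$ for all $n$ that occur. Fix $z$. The centers take at most $L$ values at $z$. If $t\in S_z$ and $c$ is the value at $z$ of the center of its cell, then
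\[
t+\pi^L(t-c)\cO\subset S_z,
\]
because multiplying $t-c$ by an element of $1+\pi^L\cO$ changes neither its norm nor its membership in $\rho P_n$. In (a) this forces $t=c$, and in (b) it forces $|t-c|\le|b|$. For (c), discard the orders of the nonzero values of the centers. If $k=\ord t$ has not been discarded, then $|t-c|\geq|t|$. So $S_z$ contains $t+\pi^Lt\cO$, which has measure $|\pi^{k+L}|$ and consists of elements of order $k$.
\end{proof}

\begin{lem}[Volume of the image of a ball]\label{volume}
For $f$ as in Proposition~\ref{someC} there is $N>0$ such that, for all $y\in Y$, $a\in K^m$ and $b\in K^\times$,
\[
\vol\bigl(f_y(X_y\cap(a+b\cO^m))\bigr)\le N|b|.
\]
\end{lem}

\begin{proof}
Call this image $S$. By Theorem~\ref{sections} there is a map
\[
s=(s_1,\dots,s_m)\colon S\to X_y\cap(a+b\cO^m)
\]
with $f_y(s(t))=t$, depending definably on $(y,a,b)$. Let $S_i$ be the set of interior points $t$ of $S$ at which $s_i$ is differentiable with $|s_i'(t)|\geq1$. The sets $\{t\in S_i\mid s_i(t)=u\}$ have empty interior and form a definable family. By Lemma~\ref{line}(a) they have at most $L$ elements, with $L$ independent of $y,a,b,u$ and $i$.

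Now fix $y,a,b$. By Corollary~\ref{analytic}, $s$ is analytic on an open set $U\subset S$ with $S\setminus U$ finite. For $t\in U$ and $t'$ close to $t$, the local Lipschitz condition at $s(t)$ gives
\[
|t'-t|=|f_y(s(t'))-f_y(s(t))|\le|s(t')-s(t)|,
\]
so that $\max_i|s_i'(t)|\geq1$. Hence the open sets $U_i=U\cap S_i$ cover $U$. By the inverse function theorem, $U_i$ is a countable disjoint union of balls on which $s_i$ is an analytic isomorphism onto its image. Changing variables on each of them,
\[
\vol(U_i)\le\int_{U_i}|s_i'(t)|\,dt=\int_{a_i+b\cO}\#\{t\in U_i\mid s_i(t)=u\}\,du\le L|b|.
\]
So $N=mL$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{someC}]
For $(x,y)\in X$ and $b,\mu\in K^\times$, put
\begin{align*}
E(x,y,b)&=\{f_y(x')-f_y(x)\mid x'\in X_y,\ |x'-x|\le|b|\},\\
W(x,y,\mu)&=\{t\in K^\times\mid t\in E(x,y,\mu t)\}.
\end{align*}
Take $L$ as in Lemma~\ref{line} for both of these definable families, and $N$ as in Lemma~\ref{volume}. Since $\mu$ is a parameter of the family, $L$ does not depend on it. We can therefore now fix an integer $n\geq 1$ and then $\mu\in K^\times$ with
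\[
p^n>L\qquad\text{and}\qquad N|\mu|\le|p^n\pi^L|.
\]
For $k\in\ZZ$ write $E_k(x)=E(x,y,\mu\pi^k)$, leaving $y$ implicit. This set contains $0$, and Lemma~\ref{volume} gives
\begin{equation}\label{small}
\vol(E_k(x))\le|p^n\pi^{k+L}|<|\pi^{k+L}|.
\end{equation}

\emph{The labels.} Call $k$ a \emph{jump} of $x$ if $E_k(x)$ has an element of order $k$. The sets $E_k(x)$ and $W(x,y,\mu)$ have the same elements of order $k$. So by \eqref{small} and Lemma~\ref{line}(c) for $W$, the point $x$ has at most $L$ jumps.

Let $V_k(x)$ be the image of $\cO\cap\pi^{-k}E_k(x)$ in the finite ring $\cO/p^n\cO$. By \eqref{small} and Lemma~\ref{line}(b) for $E$, the set $E_k(x)$ meets at most $L$ cosets of $p^n\pi^k\cO$. Hence
\begin{equation}\label{few}
1\le\#V_k(x)\le L<p^n.
\end{equation}
If $k_1<\dots<k_r$ are the jumps of $x$, we label $(x,y)$ by the (possibly empty) word
\[
\bigl(V_{k_1}(x),\dots,V_{k_r}(x)\bigr).
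\]
The integers $k_i$ are not recorded, so there are only finitely many labels.

The points with a given label form a definable set. Indeed, the subgroup $Q=\pi^\ZZ(1+p^n\cO)$ of $K^\times$ has some finite index $e$, so it is a finite union of cosets of $P_e$ and is definable. Replacing $\pi^k$ by any element of $Q$ of order $k$ changes neither $E_k(x)$ nor $V_k(x)$. So quantifiers over $k$ can be written as quantifiers over $Q$.

\emph{The Lipschitz bound.} We claim that $C=|\mu|^{-1}$ works for the partition by labels. Otherwise there are $(x,y)$ and $(x',y)$ with the same label such that $t=f_y(x')-f_y(x)$ satisfies $|x'-x|<|\mu t|$. Put $k=\ord t$. For $j\le k$, the closed balls of radius $|\mu\pi^j|$ around $x$ and $x'$ coincide, and therefore
\begin{equation}\label{shift}
E_j(x)=E_j(x')+t.
\end{equation}
For $j<k$, translation by $t$ permutes the elements of $K$ of order $j$. So $x$ and $x'$ have the same jumps below $k$. Moreover $k$ is a jump of both, since $t\in E_k(x)$ and $-t\in E_k(x')$. Thus $k$ has the same position in the two lists of jumps, and equality of the labels gives $V_k(x)=V_k(x')$.

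By \eqref{shift} for $j=k$, this set is invariant under translation by the unit $\pi^{-k}t$. But a unit has additive order $p^n$ in $\cO/p^n\cO$, so a nonempty invariant set has at least $p^n$ elements. This contradicts \eqref{few}.
\end{proof}

To remove the constant $C$ we need only the following local fact.

\begin{lem}\label{tangent}
Let $M\subset K^m$ be an analytic submanifold, let $h\colon M\to K$ be analytic and locally $1$-Lipschitz, and let $a\in M$. Then there is $\lambda_0\in\cO^m$ such that $x\mapsto h(x)-\lambda_0\cdot x$ is $\delta$-Lipschitz near $a$ for every $\delta>0$.
\end{lem}

\begin{proof}
Let $\varphi$ be an analytic chart from a neighbourhood of $0$ in $K^d$ onto a neighbourhood of $a=\varphi(0)$ in $M$. Expanding in power series, we have, as $u,v\to0$,
\begin{align*}
\varphi(u)-\varphi(v)&=D(u-v)+o(|u-v|),\\
h(\varphi(u))-h(\varphi(v))&=\ell(u-v)+o(|u-v|),
\end{align*}
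with $D$ and $\ell$ linear and $D$ injective. Taking $v=0$ and $u=\pi^jw$ with $j\to\infty$ shows that $|\ell(w)|\le|Dw|$ for all $w\in K^d$. So $Dw\mapsto\ell(w)$ maps $T=\cO^m\cap D(K^d)$ into $\cO$. As $\cO^m/T$ is torsion free, $T$ is a direct summand of $\cO^m$, and this map extends to a linear map $\cO^m\to\cO$. In other words, there is $\lambda_0\in\cO^m$ with $\lambda_0\cdot Dw=\ell(w)$ for all $w$. The values of $h(x)-\lambda_0\cdot x$ at $\varphi(u)$ and $\varphi(v)$ then differ by $o(|u-v|)$, which is $o(|\varphi(u)-\varphi(v)|)$ because $D$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quotients $|f_y(x)-f_y(x')|/|x-x'|$ lie in $q^\ZZ\cup\{0\}$. So we may round $\varepsilon$ down to a power of $q$ and, after multiplying $f$ by a constant, assume $\varepsilon=1$. By Corollary~\ref{analytic} we may also assume that every nonempty $X_y$ is an analytic submanifold on which $f_y$ is analytic.

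For $(y,\lambda,\nu)\in Y\times\cO^m\times K^\times$, consider the function
\[
g_{y,\lambda,\nu}\colon X_y\to K,\qquad x\mapsto\frac{f_y(x)-\lambda\cdot x}{\nu}.
\]
Let $X'$ be the set of all $(x,y,\lambda,\nu)$ with $x\in X_y$ such that $g_{y,\lambda,\nu}$ is $1$-Lipschitz near $x$. This is a first order condition, so Proposition~\ref{someC} applies to the restriction of $g$ to $X'$. It gives a finite definable partition of $X'$ into sets $A'$ and a constant $C$ which is independent of $y$, $\lambda$ and $\nu$.

Now fix a nonzero $\nu\in\cO$ with $C|\nu|\le1$, and a finite set $\Lambda\subset\cO^m$ of representatives modulo $\nu\cO^m$. Consider the finitely many definable sets
\[
A=\{(x,y)\in X\mid(x,y,\lambda,\nu)\in A'\},
\]
where $\lambda\in\Lambda$ and $A'$ is a part of $X'$. They cover $X$. Indeed, given $(a,y)\in X$, take $\lambda_0$ from Lemma~\ref{tangent} for $f_y$ at $a$, and $\lambda\in\Lambda$ with $|\lambda-\lambda_0|\le|\nu|$. Then $f_y(x)-\lambda\cdot x$ is $|\nu|$-Lipschitz near $a$, which means that $(a,y,\lambda,\nu)\in X'$.

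For each such set $A$ and all $x,x'\in A_y$, the identity $f_y(x)=\lambda\cdot x+\nu g_{y,\lambda,\nu}(x)$ gives
\[
|f_y(x)-f_y(x')|\le\max\bigl(|\lambda|,\,C|\nu|\bigr)\,|x-x'|\le|x-x'|.
\]
Listing the sets $A$ in some order and removing from each the earlier ones yields the required partition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ccell}
R.~Cluckers, \emph{Analytic $p$-adic cell decomposition and integrals}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1489--1499; arXiv:math/0206161.

\bibitem{CCL}
R.~Cluckers, G.~Comte, and F.~Loeser, \emph{Lipschitz continuity properties for $p$-adic semi-algebraic and subanalytic functions}, Geom. Funct. Anal. \textbf{20} (2010), 68--87; arXiv:0904.3853.

\bibitem{CCLmetric}
R.~Cluckers, G.~Comte, and F.~Loeser, \emph{Local metric properties and regular stratifications of $p$-adic definable sets}, Comment. Math. Helv. \textbf{87} (2012), 963--1009; arXiv:0910.0799.

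\bibitem{CCLYG}
R.~Cluckers, G.~Comte, and F.~Loeser, \emph{Non-archimedean Yomdin--Gromov parametrizations and points of bounded height}, Forum Math. Pi \textbf{3} (2015), e5; arXiv:1404.1952.

\bibitem{CFL}
R.~Cluckers, A.~Forey, and F.~Loeser, \emph{Uniform Yomdin--Gromov parametrizations and points of bounded height in valued fields}, Algebra Number Theory \textbf{14} (2020), 1423--1456; arXiv:1902.06589.

\bibitem{CH}
R.~Cluckers and I.~Halupczok, \emph{Approximations and Lipschitz continuity in $p$-adic semi-algebraic and subanalytic geometry}, Selecta Math. (N.S.) \textbf{18} (2012), 825--837; arXiv:1009.3414.

\bibitem{CHR}
R.~Cluckers, I.~Halupczok, and S.~Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022), e11; arXiv:1909.13792.

\bibitem{CLip}
R.~Cluckers and L.~Lipshitz, \emph{Fields with analytic structure}, J. Eur. Math. Soc. \textbf{13} (2011), 1147--1223.

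\bibitem{Denef}
J.~Denef, \emph{$p$-adic semi-algebraic sets and cell decomposition}, J. Reine Angew. Math. \textbf{369} (1986), 154--166.

\bibitem{DvdD}
J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. (2) \textbf{128} (1988), 79--138.

\bibitem{vdD}
L.~van den Dries, \emph{Algebraic theories with definable Skolem functions}, J. Symbolic Logic \textbf{49} (1984), 625--629.

\bibitem{Jones}
P.~W. Jones, \emph{Lipschitz and bi-Lipschitz functions}, Rev. Mat. Iberoam. \textbf{4} (1988), 115--121.

\bibitem{Kurdyka}
K.~Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent $1$}, Real algebraic geometry (Rennes, 1991), Lecture Notes in Math., vol.~1524, Springer, 1992, pp.~316--322.

\bibitem{KR}
K.~Kurdyka and G.~Raby, \emph{Densit\'e des ensembles sous-analytiques}, Ann. Inst. Fourier \textbf{39} (1989), 753--771.

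\bibitem{SvdD}
P.~Scowcroft and L.~van den Dries, \emph{On the structure of semialgebraic sets over $p$-adic fields}, J. Symbolic Logic \textbf{53} (1988), 1138--1164.

\bibitem{Yomdin}
Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\end{thebibliography}

\end{document}
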